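\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FA}{\mathcal{F}}
\newcommand{\AW}{\mathbf{W}}
\newcommand{\RL}{\mathsf{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\varphi}
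\newcommand{\ct}{\mathsf{ct}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\Ho}{\mathrm{HH}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}

\title[Morita and Scopes equivalence]{Morita equivalence and Scopes equivalence\\ for blocks of Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C30, 05E10}

\begin{document}

\begin{abstract}
Scopes equivalent blocks of Ariki-Koike algebras are Morita equivalent. We prove converses. In every level $\ell\ge2$, a block of depth at least two is determined up to Scopes equivalence (and conjugation, when $\ell=2$) by its Morita equivalence class over the complete local ring of parameters. In level one with $e\ge3$, the decomposition matrix already determines a block up to Scopes equivalence and conjugation. This gives the exact number of Morita equivalence classes of $p$-blocks of symmetric groups of each weight over $\Z_p$, for every odd $p$. The level one classification also holds for Morita equivalence over the ground field when its characteristic is zero or exceeds the weight.
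\end{abstract}

\maketitle

\section{Introduction}

The blocks of the Ariki-Koike algebras \cite{AK} with a fixed multicharge are permuted by the affine Weyl group $\AW$ of type $A^{(1)}_{e-1}$, and the blocks in one orbit are derived equivalent \cite{CR}. It is natural to ask which blocks are Morita equivalent. The standard supply of such equivalences goes back to the work of Scopes on symmetric groups \cite{Scopes}. Li and Tan \cite{LT} defined cores, weights and $[w:k]$-pairs in all levels, and proved that a $[w:k]$-pair with $k\ge w$ is Scopes equivalent, and hence Morita equivalent.

Scopes equivalence itself is now well understood. Webster \cite{Webster} described the classes by chambers of a hyperplane arrangement. Li, Qi and Tan \cite{LQT} classified them for core blocks. Chuang and Tan \cite{CT} replaced the condition $k\ge w$ by a necessary and sufficient one and classified the Scopes classes of all blocks, and Lin and Qin \cite{LinQin} counted these classes in positive depth. For Morita equivalence, all of these give sufficient conditions only. Necessity has been a difficulty even for symmetric groups. There the work of Scopes and Richards \cite{Richards} bounds the number of Morita classes of $p$-blocks of weight $w\geq 1$ by
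\begin{equation}\label{E:bound}
\frac1{2p}\binom{wp}{p-1}+\frac12\binom{\lfloor wp/2\rfloor}{\lfloor p/2\rfloor},
\end{equation}
the number of Scopes classes up to conjugation. Sambale \cite{Sambale} studied whether this bound is attained, using decomposition matrices in small cases, and Danz and Erdmann \cite{DE} classified up to Morita equivalence the blocks of weight two whose cores are hooks. In this paper we show that, in a wide range, Scopes equivalence and conjugation account for all Morita equivalences.

Our first main result (Theorem \ref{T:higher}) concerns all $\ell\ge2$ and $e\ge2$. Each block $B$ lifts to a block $B_\OO$ over the complete local ring $\OO$ of parameters. If $B$ has depth at least two, which excludes only finitely many $\AW$-orbits for each multicharge, then $B_\OO$ and $C_\OO$ are Morita equivalent if and only if $B$ is Scopes equivalent to $C$ or, when $\ell=2$, to the conjugate of $C$. For $\ell\ge3$ the invariants of \cite{CT} are therefore complete Morita invariants of these algebras, and the formula of \cite{LinQin} counts their Morita classes.

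Our second main result (Theorem \ref{T:one}) concerns $\ell=1$ and $e\ge3$, in any characteristic. Two blocks have the same decomposition matrix, up to permuting rows and columns, if and only if they are Scopes equivalent up to conjugation. Thus \eqref{E:bound} is the exact number of Morita classes over $\Z_p$ for all odd $p$ and all $w\ge1$ (Corollary \ref{C:count}).

Our third main result (Theorem \ref{T:field}) removes the lifting. For $\ell=1$ and $e\ge3$, over a field whose characteristic is zero or exceeds the weight, Morita equivalence over the field is the same as Scopes equivalence up to conjugation. This covers all blocks of symmetric groups with abelian defect groups for odd $p$. The cases that we leave open are listed in Remark \ref{R:open}.

We use the walls of \cite{Webster} throughout. The first theorem relies on the recent proof of the centre conjecture by Hu, Mathas, Shi and Webster \cite{HMSW}. The third relies on Evseev's description of RoCK blocks \cite{Evseev}, the deformations of Evseev and Mathas \cite{EM}, and Rouquier's treatment of gradings \cite{Rouquier}.

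Section \ref{S:prelim} contains the background. Sections \ref{S:higher}, \ref{S:one} and \ref{S:field} prove the three theorems in turn.

Throughout, $e\ge2$ and $\ell\ge1$ are integers, and $\FF$ is a field of characteristic $p\ge0$ containing a primitive $e$-th root of unity $\zeta$. In Sections \ref{S:one} and \ref{S:field} we also allow $\zeta=1$ and $e=p$, the case of symmetric groups. Morita equivalences are linear over the base ring. We write $\ind{P}$ for $1$ if $P$ holds and $0$ otherwise.

\section{Abaci, blocks and Scopes equivalence}\label{S:prelim}

\subsection{Blocks}
Fix $\br=(r_1,\dotsc,r_\ell)\in\Z^\ell$. Let $\HH_n$ be the Ariki-Koike algebra over $\FF$ with generators $T_0,\dotsc,T_{n-1}$ and parameters $q=\zeta$, $Q_j=\zeta^{r_j}$. Its Specht modules $S^{\bl}$ are indexed by the $\ell$-partitions of $n$. A \emph{block} means a block of some $\HH_n$, and we identify it with the set of $\ell$-partitions lying in it.

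The $j$-th $\beta$-set of $\bl$ is $\X_j(\bl)=\{\lambda^{(j)}_a-a+r_j\mid a\ge1\}$. On the abacus, the position $ae+i$ with $0\le i<e$ is row $a$ of runner $i$. Let $w_j(\bl)$ be the $e$-weight of $\X_j(\bl)$, and let $n_{ij}$ be the first vacant row on runner $i$ of its $e$-core. We call $\bn=(n_{ij})$ the \emph{charge matrix} of $\bl$. Its column sums are the $r_j$.

In the free abelian group on $\ee_0,\dotsc,\ee_{e-1},\delta$, put $\ee_{ae+i}=\ee_i+a\delta$ and $\alpha_x=\ee_x-\ee_{x-1}$. Then $\alpha_x$ depends only on $x$ modulo $e$. Let $\RL$ be the span of the $\alpha_x$. The \emph{roots} are the elements $\ee_y-\ee_x$ with $x\ne y$, and such a root is \emph{positive} if $y>x$. Let $\ct_j(\bl)$ be the sum of $\alpha_{b-a+r_j}$ over the nodes $(a,b)$ of $\lambda^{(j)}$. Moving a bead of $\X_j$ from $x$ to $y$ adds $\ee_y-\ee_x$ to $\ct_j$. Hence, up to a term independent of $\bl$,
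\begin{equation}\label{E:ct}
\ct_j(\bl)=\sum_i n_{ij}\ee_i+\Bigl(w_j(\bl)+\sum_i\tbinom{n_{ij}}2\Bigr)\delta .
\end{equation}

By \cite[Theorem 2.11]{LM}, the blocks are the fibres of $\sum_j\ct_j$. A block $B$ is therefore specified by the row sums of $\bn$ and the number $E_B=\sum_jw_j(\bl)+\frac12\sum_{i,j} n_{ij}^2$. For an integer matrix $\bn$ with the correct row and column sums, define its \emph{slack} to be
\[
\sigma(\bn)=E_B-\tfrac12\textstyle\sum_{i,j}n_{ij}^2 .
\]
The charge matrices occurring in $B$ are those with $\sigma(\bn)\ge0$, and the slack may be distributed arbitrarily among the $w_j$.

\begin{Def}
The \emph{depth} of $B$ is the maximum of $\sum_jw_j(\bl)$ over $\bl\in B$.
\end{Def}

Equivalently, it is the largest $d$ such that subtracting $d\delta$ from the content of $B$ gives the content of a block. The blocks of depth zero are the core blocks, and for $\ell=1$ the depth is the weight. Only finitely many $\AW$-orbits have a given depth, by \cite[Proposition 12.6]{Kac}.

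\subsection{Walls}
We regard $\AW$ as the group of bijections $\ff$ of $\Z$ which commute with $x\mapsto x+e$ and preserve the charge of $\beta$-sets. It is generated by the $\cs_i$, where $\cs_i$ swaps $x-1$ and $x$ for all $x\equiv_e i$. It acts on $\ell$-partitions and on blocks, and it acts faithfully on $\RL$ by $\ee_x-\ee_y\mapsto\ee_{\ff x}-\ee_{\ff y}$. For each $j$, the element $\ct_j(\ff\bl)-\ff\,\ct_j(\bl)$ is independent of $\bl$.

As in \cite{LT}, \emph{Scopes equivalence} is generated by the pairs $B$, $\cs_iB$ for which no member of $B$ has an addable $i$-node, or no member of $B$ has a removable $i$-node. Such a pair is Morita equivalent, with $S^{\bl}$ corresponding to $S^{\cs_i\bl}$ \cite[Theorem 6.4]{CR}.

Say that a root $\gamma\notin\Z\delta$ \emph{occurs} in $B$ if $\gamma=\ee_y-\ee_x$ with $x\in\X_j(\bl)$ and $y\notin\X_j(\bl)$ for some $\bl\in B$ and some $j$. Call $\gamma$ a \emph{wall} of $B$ if both $\gamma$ and $-\gamma$ occur. The following lemma is the easy half of Webster's description \cite{Webster}.

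\begin{lem}\label{L:walls}
If $\ff\in\AW$ sends every positive wall of $B$ to a positive root, then $B$ and $\ff B$ are Scopes equivalent, with $S^{\bl}$ corresponding to $S^{\ff\bl}$.
\end{lem}

\begin{proof}
Take a reduced expression $\ff=\cs_{i_m}\dotsm\cs_{i_1}$ and put $\ff_k=\cs_{i_k}\dotsm\cs_{i_1}$. The root $\ff_{k-1}^{-1}\alpha_{i_k}$ is positive and $\ff$ makes it negative, so it is not a wall of $B$. Thus $\alpha_{i_k}$ is not a wall of $\ff_{k-1}B$, which says that $\ff_{k-1}B$ and $\ff_kB$ form one of the generating pairs.
\end{proof}

Fix distinct runners $i,i'$, and put $\gamma_k=\ee_{i'}-\ee_{ke+i}$ and $o_j(\bn)=n_{ij}-n_{i'j}$. A bead in row $a+k$ of runner $i$ of $\X_j$ and a gap in row $a$ of runner $i'$ force $w_j\ge(a+k-n_{ij}+1)+(n_{i'j}-a)$. Hence
\begin{equation}\label{E:occur}
\text{if $\gamma_k$ occurs in $B$, then $k<o_j(\bn)+\sigma(\bn)$ for some $j$ and some $\bn$ with $\sigma(\bn)\ge0$.}
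\end{equation}

\subsection{Lifting the blocks}
Let $V=\FF$ if $p=0$. Otherwise let $V$ be a complete discrete valuation ring of characteristic zero with residue field $\FF$, and lift $\zeta$ to a root of unity of order $e$ in $V$. Put
\[
\OO=V[[t,y_1,\dotsc,y_\ell]],\qquad q=\zeta(1+t),\qquad Q_j=q^{r_j}(1+y_j).
\]
The Ariki-Koike algebra over $\OO$ is split semisimple over the field of fractions, where the Specht modules are its simple modules. Its Jucys--Murphy elements are $L_1=T_0$ and $L_{k+1}=q^{-1}T_kL_kT_k$. A symmetric polynomial in these acts on $S^{\bl}$ by evaluation at the elements $q^{x}(1+y_j)$, one for each node $(a,b)$ of each $\lambda^{(j)}$, where $x=b-a+r_j$. Each block $B$ lifts to a block $B_\OO$.

If $\ell\le2$, there is an $\OO$-algebra automorphism with $T_0\mapsto Q_1Q_\ell T_0^{-1}$ and $T_a\mapsto-qT_a^{-1}$ for $a\ge1$. It sends $L_k$ to $Q_1Q_\ell L_k^{-1}$. It replaces $\bl$ by $\bl^*$, obtained by transposing the components and reversing their order, and it gives an isomorphism from $B_\OO$ to the lift of the \emph{conjugate} block $B^*$.

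\begin{lem}\label{L:lift}
If $B$ and $C$ are Scopes equivalent, then $B_\OO$ and $C_\OO$ are Morita equivalent.
\end{lem}

\begin{proof}
For a generating pair, the equivalence over $\FF$ is given by a summand of an iterated $i$-restriction bimodule, cut out by an idempotent in the image of an affine Hecke algebra \cite{CR}. The bimodule and this action are defined over $\OO$, and the idempotent lifts because $\OO$ is complete. The resulting summand is finitely generated projective on each side and reduces to a Morita bimodule. By Nakayama's lemma it is a Morita bimodule.
\end{proof}

\section{Blocks of higher level}\label{S:higher}

In this section $\ell\ge2$. We show that a Morita equivalence over $\OO$ induces a linear map on $\RL$. We then use blocks of weight one at other points of the parameter space to show that this map preserves the sign of every wall.

\subsection{Lines}
Let $j\ne j'$ and $m\in\Z$, and put $\X=\X_j(\bl)$ and $\Y=\X_{j'}(\bl)+me$. The \emph{$(j,j',m)$-class} of $\bl$ consists of the $\ell$-partitions which have the same $\X\cap\Y$ and $\X\cup\Y$ as $\bl$ and agree with $\bl$ in the other components. It lies in the block of $\bl$. If $a=|\X\setminus\Y|$ and $b=|\Y\setminus\X|$, then the class has $\binom{a+b}a$ members, and $b-a=r_{j'}+me-r_j$.

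We call the class a \emph{line} if $a=1\le b$. Its \emph{support} $\Delta$ is then the symmetric difference of $\X$ and $\Y$. Its members are the $\bl_x$ for $x\in\Delta$, where $\X_j(\bl_x)=\U\cup\{x\}$ and $\U=\X\cap\Y$. In particular
\begin{equation}\label{E:line}
\ct_j(\bl_x)-\ct_j(\bl_y)=\ee_x-\ee_y\qquad(x,y\in\Delta).
\end{equation}

\begin{lem}\label{L:lines}
Let $B$ have depth at least two.
\begin{enumerate}
\item For each $j$, some $(j,j',m)$-line in $B$ has a support which meets every runner and contains three positions $x$, $x+e$, $x+2e$.
\item Every wall of $B$ equals $\ee_y-\ee_x$ for some $x,y$ in the support of a line in $B$ whose support has two positions on a common runner.
\end{enumerate}
\end{lem}

\begin{proof}
We first construct some lines. Take $\bn$ with slack $\sigma$, and take $j\ne j'$ and $m$ such that $v_i:=n_{ij'}+m-n_{ij}\ge0$ for all $i$. Let $h$ be a runner with $v_h<\sigma$. Start from the tuple of $e$-cores with charge matrix $\bn$. Then $\X\subseteq\Y$, and $\Y\setminus\X$ occupies the $v_i$ consecutive rows starting at $n_{ij}$ on each runner $i$.

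Move the bead of $\Y$ in row $n_{hj}-1$ of runner $h$ to row $n_{hj}+v_h$. This uses $v_h+1$ units of slack. Now $|\X\setminus\Y|=1$, and the symmetric difference $\Delta$ occupies rows $n_{hj}-1,\dotsc,n_{hj}+v_h$ of runner $h$. Each of the remaining $\sigma-v_h-1$ units may be spent on moving a bead of $\Y$ by one row so as to
\begin{enumerate}
\item[(a)] increase by one the largest row of $\Delta$ on a runner that $\Delta$ meets, or
\item[(b)] decrease by one the smallest row of $\Delta$ on runner $h$.
\end{enumerate}
The result is a line in $B$ with at least two positions of its support on runner $h$.

For (1), take $\sigma\ge2$, choose $m$ and $h$ with $v_h=\min_i v_i=1$, and spend the remaining slack by (a) on a runner other than $h$.

For (2), write the wall as $\gamma_k$, with the notation of \eqref{E:occur}. The mean $\bar o$ of $o_1(\bn),\dotsc,o_\ell(\bn)$ does not depend on $\bn$. Subtracting $1$ from $n_{ij}$ and $n_{i'j'}$, and adding $1$ to $n_{i'j}$ and $n_{ij'}$, lowers $o_j$ by $2$ and raises the slack by $o_j-o_{j'}-2$. We call this a \emph{switch}. We claim that there are $\bn$ and $j$ with
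\begin{equation}\label{E:near}
|k-o_j(\bn)|<\sigma(\bn),\qquad\text{and either $\sigma(\bn)\ge2$ or $o_j(\bn)\ne\bar o$.}
\end{equation}

Suppose that $|k-\bar o|<2$, and take $\bn$ of maximal slack, so that $\sigma(\bn)\ge2$. No switch raises the slack, so the $o_j$ differ by at most $2$. Hence one of them is within $1$ of $k$, and \eqref{E:near} holds.

Otherwise we may assume $k\ge\bar o+2$, interchanging $i$ and $i'$ if necessary. By \eqref{E:occur} we can choose $\bn$ and $j$ with $k<o_j+\sigma(\bn)$ and with $\sigma(\bn)\ge0$ as large as possible. If $o_j>k$, then some $o_{j'}$ is less than $\bar o$, so $o_j-o_{j'}\ge4$. A switch then raises the slack without lowering $o_j+\sigma(\bn)$, a contradiction. So $o_j\le k<o_j+\sigma(\bn)$, and if $\sigma(\bn)=1$ then $o_j=k\ne\bar o$. This proves the claim.

Take $\bn$ and $j$ as in \eqref{E:near}. By symmetry we may assume $0\le k-o_j\le\sigma-1$. Choose $j'\ne j$, with $o_{j'}\ne o_j$ if $\sigma=1$, and choose $m$ so that the least entry of $v$ is $0$. Note that $v_i-v_{i'}=o_{j'}-o_j$. If $v_i$ and $v_{i'}$ are not both zero, take $h$ with $v_h=0$, and with $h\in\{i,i'\}$ if possible. If both are zero, then $\sigma\ge2$; we increase $m$ by one and take $h=i$.

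In either case, before (a) and (b) are used, $\Delta$ contains row $n_{i'j}$ of runner $i'$ and rows $n_{ij},\dotsc,n_{ij}+v_h$ of runner $i$. Using (a) at most $\sigma-v_h-1$ times, we can make $\Delta$ contain row $n_{ij}+k-o_j=n_{i'j}+k$ of runner $i$. Spend the rest by (b), which affects neither of the two chosen positions. These two positions give the root $\gamma_k$.
\end{proof}

\subsection{Central characters}
We use the following result \cite[Theorem C(1)]{HMSW}: over a commutative domain in which $q$, $q-1$ and the $Q_j$ are units, the centre of the Ariki-Koike algebra consists of the symmetric polynomials in $L_1,\dotsc,L_n$. Let $K$ be the field of fractions of $V$.

\begin{prop}\label{P:linear}
Suppose that $B_\OO$ and $C_\OO$ are Morita equivalent, and let $g\colon B\to C$ be the bijection induced on the generic simple modules. There is a linear endomorphism $M$ of $K\otimes\RL$ such that:
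\begin{enumerate}
\item for each $j$, the element $\ct_j(g\bl)-M\ct_j(\bl)$ is independent of $\bl\in B$;
\item $g$ maps each $(j,j',m)$-line $\{\bl_x\}_{x\in\Delta}$ onto a $(j,j',m)$-line $\{\bl'_x\}_{x\in\Delta'}$, with $g\bl_x=\bl'_{\psi x}$ for a monotone bijection $\psi\colon\Delta\to\Delta'$, and
\[
M(\ee_x-\ee_y)=\ee_{\psi x}-\ee_{\psi y}\qquad(x,y\in\Delta).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Extend scalars to $K[[t,y_1,\dotsc,y_\ell]]$, with maximal ideal $\mathfrak m$. For $i\in\Z/e\Z$, let $f_i(\bl)$ be the sum of $xt+y_j$ over all $j$ and all nodes $(a,b)$ of $\lambda^{(j)}$ with $x=b-a+r_j\equiv_e i$. The coefficient of $y_j$ in $\sum_if_i(\bl)\alpha_i$ is $\ct_j(\bl)$.

We have $q^x(1+y_j)\equiv\zeta^x(1+xt+y_j)$ modulo $\mathfrak m^2$, and all members of a block have the same residues. So, by the result quoted and Taylor's formula, any central element of the lift of $B$ acts on $S^{\bl}$ by a scalar congruent modulo $\mathfrak m^2$ to $z_0+\sum_iz_if_i(\bl)$. Here $z_0$ and the $z_i\in K$ are independent of $\bl$. Conversely, choose a polynomial $u$ over $K$ with $u(\zeta^x(1+z))\equiv\ind{x\equiv_ei}z$ modulo $z^2$ for all $x$. Then the central element $\sum_ku(L_k)$ acts by $f_i$ modulo $\mathfrak m^2$.

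The Morita equivalence identifies the two centres, and it identifies the central characters of $\bl$ and $g\bl$. Hence each $f_i(g\bl)$ is a constant plus a fixed $K$-linear combination of the $f_{i'}(\bl)$. Taking coefficients of $y_j$ gives (1).

For (2), localise at the prime ideal generated by $q^{me}(1+y_j)-(1+y_{j'})$. In its residue field $q$ has infinite order, and $Q_j,Q_{j'}$ are the only two parameters whose ratio is a power of $q$. By \cite[Theorem 2.11]{LM}, the blocks over this field are the $(j,j',m)$-classes. So $g$ maps classes to classes and preserves their decomposition matrices. The size of a class and the value of $b-a$ determine $a$ and $b$, so lines go to lines.

A line is a block of weight one, and dominance orders its members monotonically in $x$. By the description of such blocks in \cite[Section 4]{Fayers} (with \cite{DM} to discard the other components), two distinct members share a composition factor exactly when they are consecutive. Thus $\psi$ is monotone. The formula for $M$ follows from (1) and \eqref{E:line}.
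\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{T:higher}
Let $\ell\ge2$, let $B$ be a block of depth at least two, and let $C$ be any block with the same multicharge. Then $B_\OO$ and $C_\OO$ are Morita equivalent if and only if either $B$ is Scopes equivalent to $C$, or $\ell=2$ and $B$ is Scopes equivalent to $C^*$.
\end{thm}

\begin{proof}
Sufficiency follows from Lemma \ref{L:lift} and the isomorphism between conjugate blocks. For the converse, let $g$ and $M$ be as in Proposition \ref{P:linear}.

\emph{Step 1: the image of $\delta$.}
By Lemma \ref{L:lines}(1) and \eqref{E:line}, the differences of the values of $\ct_j$ on $B$ span $\RL$. Applying Proposition \ref{P:linear}(1) to the inverse equivalence, we see that $M$ is invertible. The three positions in Lemma \ref{L:lines}(1) show that $M\delta$ and $2M\delta$ are both roots. Hence $M\delta=k\delta$ for a nonzero integer $k$.

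By \eqref{E:ct}, $g$ therefore maps the set of members of $B$ with a given charge matrix onto such a set in $C$, and on this set $w_j(g\bl)-kw_j(\bl)$ is constant. On such a set of slack $\sigma$, each $w_j$ takes exactly the values $0,\dotsc,\sigma$. Taking $\sigma>0$ shows that $k=\pm1$. It follows that $g$ preserves slack, and that $w_j(g\bl)$ equals $w_j(\bl)$ if $k=1$ and $\sigma-w_j(\bl)$ if $k=-1$. In the second case, summing over $j$ gives $\ell\sigma-\sigma=\sigma$, so $\ell=2$.

For $\ell=2$ we have $\ct_1(\bl^*)=\iota\,\ct_2(\bl)$, where $\iota\alpha_i=\alpha_{r_1+r_2-i}$, and $\ct_1+\ct_2$ is constant on a block. So replacing $C$ by $C^*$ replaces $M$ by $-\iota M$ and changes the sign of $k$. We may thus assume that $M\delta=\delta$ and that $w_j(g\bl)=w_j(\bl)$ for all $j$ and $\bl$.

\emph{Step 2: $M$ comes from some $\ff\in\AW$, and $C=\ff B$.}
Fix $j$ and take the line of Lemma \ref{L:lines}(1), with $\X_j(\bl_x)=\U\cup\{x\}$ and $\X_j(\bl'_x)=\U'\cup\{x\}$. Since $M$ is invertible and fixes $\delta$, we have $x\equiv_ey$ if and only if $\psi x\equiv_e\psi y$, and in that case $\psi x-\psi y=x-y$. As $\Delta$ meets every runner, $\psi$ extends to a bijection of $\Z$ commuting with $x\mapsto x+e$. This bijection induces $M$ on $\RL$.

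Let $u(x)$ and $u'(x)$ be the first vacant positions, on the runner of $x$, of the $e$-cores of $\U$ and $\U'$. By \eqref{E:ct}, $w_j(\bl_x)-(x-u(x))/e$ is independent of $x\in\Delta$, and similarly for the image line. Since $w_j(\bl_x)=w_j(\bl'_{\psi x})$, the number $u'(\psi x)-\psi(u(x))$ is a multiple of $e$ independent of $x$. Adding it to $\psi$ gives a bijection $\ff$ which still induces $M$ and which maps the $e$-core of $\U$ onto that of $\U'$. Both have charge $r_j-1$, so $\ff\in\AW$. As $\AW$ acts faithfully on $\RL$, the element $\ff$ does not depend on $j$.

The $j$-th components of $\ff\bl_x$ and $g\bl_x$ have the same $e$-core and the same $e$-weight, so they have the same $\ct_j$. By Proposition \ref{P:linear}(1), $\ct_j(\ff\bl)=\ct_j(g\bl)$ for all $\bl\in B$. This holds for every $j$, so $C=\ff B$.

\emph{Step 3: the walls.}
Let $\gamma$ be a wall of $B$, and take the line of Lemma \ref{L:lines}(2). Its monotone bijection $\psi$ is increasing, because its support has two positions on one runner and $M\delta=\delta$. So $\ff\gamma=M\gamma$ has the same sign as $\gamma$. Lemma \ref{L:walls} completes the proof.
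\end{proof}

The hypothesis on the depth cannot simply be omitted.

\begin{eg}\label{Eg:core}
Let $\ell\ge3$ and $\br=(0,\dotsc,0)$, and let $B$ be the block of content $\alpha_0$. Then $B_\OO=\OO[T]/\prod_j(T-Q_j)$. The block $\cs_0B$ has content $(\ell-1)\alpha_0$, and its lift is a matrix algebra over its centre (cf.\ \cite[Section 3]{CR}). This centre is generated by $\sum_jQ_j-\sum_kL_k$ and is isomorphic to $B_\OO$. So the two lifts are Morita equivalent.

In a member of $B$ exactly one component is nonempty, while in a member of $\cs_0B$ exactly one is empty. As $\ell\ge3$, any $\ff$ with $\ff B=\cs_0B$ sends $\alpha_0$ to $-\alpha_0$. But $\alpha_0$ is a wall of $B$, and a chain of generating pairs never changes the sign of a wall. Thus $B$ and $\cs_0B$ are not Scopes equivalent.
\end{eg}

\section{Blocks of level one}\label{S:one}

From now on $\ell=1$ and $e\ge3$. Here we find the shortest vectors in the lattice of projective characters. These identify enough rows of the decomposition matrix to recover the block. Simple modules are labelled by $e$-regular partitions, so that a nonzero decomposition number $d_{\lambda\mu}$ forces $\mu\trianglerighteq\lambda$.

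\subsection{The type of a block}
Let $B$ have weight $w$. Divide all abacus positions by $e$, and let $c_i$ be the first vacant position on runner $i$ of the $e$-core. The partition with $e$-quotient $(\lambda^i)_i$ then has its beads at $c_i+\lambda^i_a-a$ for $a\ge1$. We identify a member of $B$ with its quotient. Thus $[\rho]_i[\nu]_j$ has $\rho$ on runner $i$, $\nu$ on runner $j$, and the other components empty. We allow the runners to be relabelled. Conjugation transposes each component and, up to a common shift, negates the $c_i$.

Say that $j$ is \emph{higher} than $i$ if $c_j>c_i$, and that $i$ is \emph{isolated} if $|c_j-c_i|>w-1$ for all $j\ne i$. Put $k_{ij}=\lceil c_j-c_i\rceil$, so that $k_{ji}=1-k_{ij}$. The \emph{type} of $B$ records which inequalities $c_j-c_i>k$ hold, for $|k|\le w-1$. It is a form of Richards's pyramid \cite{Richards}. By \eqref{E:occur} the type records the sign of every wall. So, by Lemma \ref{L:walls}, two blocks of weight $w$ with the same type are Scopes equivalent, and partitions with equal quotients correspond.

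Any real vector with non-integral differences has the same $k_{ij}$ as some block: replace its fractional parts by $0,\frac1e,\dotsc,\frac{e-1}e$, keeping their order.

\subsection{The lattice of projective characters}
Consider the symmetric functions of degree $w$ in $e$ alphabets $z_i$, with the orthonormal basis $s_\lambda=\prod_is_{\lambda^i}(z_i)$. We write $v_\lambda$ for the coordinates of $v$, and call $\sum_\lambda v_\lambda^2$ its \emph{norm}. Let $P_k=\sum_ip_k(z_i)$, and let $\LL$ be the lattice of integral vectors killed by all the adjoint operators $P_k^\perp$. Its elements are unchanged when a common alphabet is added to all the $z_i$.

Let $\sgn(\lambda)$ be the $e$-sign of $\lambda$. It is $1$ on the core, and each time a bead advances one row it is multiplied by $-1$ for every bead passed. The \emph{character} of the projective cover of the simple module labelled by $\mu$ is $\sum_\lambda d_{\lambda\mu}\sgn(\lambda)s_\lambda$.

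These characters form a $\Z$-basis of $\LL$. Indeed, the columns of the decomposition matrices, regarded as combinations of Schur functions, span over $\mathbb{Q}$ the common kernel of the operators $p_{ke}^\perp$ (see \cite{Ariki, Mathas}). By the Murnaghan--Nakayama rule, these operators become the $P_k^\perp$ on passing to signed quotients. Unitriangularity then gives the statement over $\Z$. In particular, the Cartan matrix of $B$ is a Gram matrix of $\LL$.

Put $A=\sum_k\sum_{i\ne j}p_k(z_i)p_k(z_j)^\perp$. Its entry $A_{\lambda\mu}$ is zero unless $\mu$ is obtained from $\lambda$ by removing a rim hook from one component and adding one of the same size to another. In that case we call $\lambda$ and $\mu$ \emph{adjacent}, and $A_{\lambda\mu}$ is the product of the signs of the two rim hooks. As $\sum_kp_kp_k^\perp$ is the degree operator, $\sum_kP_kP_k^\perp=w+A$. Hence
\begin{equation}\label{E:eigen}
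Av=-wv\qquad(v\in\LL).
\end{equation}
For $i\ne j$ let
\[
u_{ij}=h_w(z_i-z_j)=\sum_{a+b=w}(-1)^bh_a(z_i)e_b(z_j)\in\LL .
\]
Its support is $S_{ij}=\{[a]_i[1^b]_j\mid a+b=w\}$.

\begin{lem}\label{L:min}
The least norm of a nonzero vector of $\LL$ is $w+1$. If $w\ge2$, it is attained only by the vectors $\pm u_{ij}$.
\end{lem}

\begin{proof}
Let $0\ne v\in\LL$ and choose $\lambda$ with $|v_\lambda|$ maximal. By \eqref{E:eigen}, $\lambda$ is adjacent to at least $w$ members of the support of $v$. So the norm is at least $w+1$, which is the norm of $u_{ij}$.

Suppose that equality holds and $w\ge2$. Then $v$ has $w+1$ nonzero coordinates, each $\pm1$, and \eqref{E:eigen} gives $v_\lambda A_{\lambda\mu}v_\mu=-1$ for all distinct $\lambda,\mu$ in the support. Hence $A_{\lambda\mu}A_{\mu\nu}A_{\nu\lambda}=-1$ for any three distinct members.

Suppose that $\mu$ and $\nu$ differ from $\lambda$ on different pairs of runners. Since $\mu$ and $\nu$ are adjacent, the pairs are of the form $\{i,j\}$ and $\{i,h\}$, and $\mu^i=\nu^i$. Each of the three components then takes just two values on $\lambda,\mu,\nu$. The sign of the rim hook between these values occurs twice in the triple product, which is therefore $+1$. This contradiction shows that the members of the support differ only on two fixed runners $i$ and $j$. The other components are empty because $P_1^\perp v=0$.

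Thus $v=f(z_i-z_j)$, where $f(z_i)$ is the part of $v$ of degree $0$ in $z_j$. The $w+1$ terms of $v$ are pairwise adjacent, so they have distinct degrees in $z_j$, and there is one term in each degree. Therefore $f=\pm s_\rho$ for a partition $\rho$. The part of $s_\rho(z_i-z_j)$ of degree two in $z_j$ is
\[
s_{\rho/(2)}(z_i)s_{(1^2)}(z_j)+s_{\rho/(1^2)}(z_i)s_{(2)}(z_j).
\]
This is a single term, so $\rho$ is a row or a column. Hence $v$ is $\pm u_{ij}$ or $\pm u_{ji}$.
\end{proof}

Let $\FA$ be the set of quotients $[\rho]_i[\nu]_h$ of size $w$ in which $\nu$ is a nonempty hook and $\rho$ is a row or a column, possibly empty. It contains every $S_{ij}$.

\begin{prop}\label{P:rigid}
Let $w\ge2$ and $(e,w)\ne(3,2)$. Let $g\colon B\to C$ be a bijection between blocks of weight $w$ which preserves decomposition matrices, up to permuting columns. After relabelling the runners of $C$, and possibly conjugating $C$, we have $g\lambda=\lambda$ for all $\lambda\in\FA$, and $\sgn_B\cdot\sgn_C$ is constant on $\FA$.
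\end{prop}

\begin{proof}
The isometry $G\colon\sgn_B(\lambda)s_\lambda\mapsto\sgn_C(g\lambda)s_{g\lambda}$ preserves $\LL$, so it permutes the $\pm u_{ij}$. Two distinct vectors $u_{ij}$ and $u_{i'j'}$ have inner product $1$ if $i=i'$, if $j=j'$, or if $w=2$ and $(i',j')=(j,i)$. Otherwise they are orthogonal. When $w=2$ we have $e\ge4$, and the non-orthogonal pairs of the third kind are those which lie in no pairwise non-orthogonal triple.

Hence $g$ permutes the $2e$ families $\{S_{ij}\}_{j}$ and $\{S_{ij}\}_{i}$. The $i$-th family of the first kind meets the $j$-th of the second exactly when $i\ne j$. So, after relabelling and possibly conjugating, we may assume that $gS_{ij}=S_{ij}$ for all $i\ne j$. The non-orthogonality graph is connected and its inner products are positive. Replacing $G$ by $-G$ if necessary, we get $Gu_{ij}=u_{ij}$ for all $i\ne j$. Intersecting supports shows that $G$ fixes every $h_w(z_i)$ and every $e_w(z_i)$. It remains to show that $Gs_\lambda=s_\lambda$ for $\lambda\in\FA$.

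The orthogonal projection $\Pi$ onto $\mathbb{Q}\LL$ commutes with $G$. It is the substitution $p_k(z_i)\mapsto p_k(z_i)-P_k/e$. By the Cauchy identity and the hook-content formula, the coefficient of $s_\lambda$ in $\Pi h_w(z_i)$ is a nonzero number independent of $i$, multiplied by $R(\lambda^i)$, where
\[
R(\rho)=\prod_{(a,b)\in\rho}\frac{b-a+1-1/e}{b-a-1/e}.
\]
The same holds for $\Pi e_w(z_i)$ with $R'(\rho):=R(\rho')$, where $\rho'$ is the transpose. So if $\mu=g\lambda$, there are constants $\kappa,\kappa'$ with
\begin{equation}\label{E:ratio}
R(\mu^i)=\kappa R(\lambda^i),\qquad R'(\mu^i)=\kappa'R'(\lambda^i)\qquad\text{for all }i.
\end{equation}

We claim that if $\lambda\in\FA$ and each component of $\mu$ is a hook or empty, then $Gs_\lambda=s_\lambda$. The empty partition has $R=R'=1$. The hook $(a+1,1^b)$ has
\[
R=-\frac{ea+e-1}{eb+1},\qquad R'=-\frac{eb+e-1}{ea+1}.
\]
Thus $R<0$ and $RR'>1$ for a hook, and these two linear equations determine $a$ and $b$. As $e\ge3$, there are $i,j$ with $\lambda^i\ne\varnothing=\lambda^j$. If $\mu^j\ne\varnothing$, then $\kappa<0$ and $\kappa\kappa'>1$. This gives both $R(\mu^i)>0$ and $R(\mu^i)R'(\mu^i)>1$, which is impossible. So $\kappa=\kappa'=1$, and \eqref{E:ratio} gives $\mu=\lambda$. The sign is $+$ because the fixed vector $\Pi h_w(z_i)$ has nonzero coefficient at $\lambda$. This proves the claim.

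By the claim, $G$ fixes $s_\lambda$ for all $\lambda\in S_{ij}$. It therefore fixes
\[
y=\sum_{a+b=w}(-1)^ba\,h_a(z_i)e_b(z_j)=\sum_{k=1}^wp_k(z_i)h_{w-k}(z_i-z_j),
\]
and hence also $e(y-\Pi y)=\sum_{k}P_k\,h_{w-k}(z_i-z_j)$. Outside $S_{ij}$, the support of the last vector consists exactly of the $[a]_i[1^b]_j[\nu]_h$ with $h\ne i,j$ and $\nu$ a nonempty hook. So $g$ permutes this set. Each $\lambda\in\FA$ belongs to such a set for some $i$ and $j$, and the claim applies to it.
\end{proof}

\subsection{The sum formula}
For $\lambda\in B$ and $v\in\LL$, put
\[
J_\lambda(v)=\sum_{\mu\vartriangleright\lambda}A_{\lambda\mu}v_\mu .
\]
Unlike $A$, this depends on the $c_i$. If $\mu$ is adjacent to $\lambda$, then it arises by moving one bead back from a position $x$ and another forward to a position $y$, and $\mu\vartriangleright\lambda$ if and only if $y>x$.

In characteristic zero, the Jantzen--Schaper formula \cite{JM} says that the sum of the proper terms of the Jantzen filtration of $S^\lambda$ has class
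\[
-\sum_{\mu\vartriangleright\lambda}\sgn(\lambda)\sgn(\mu)A_{\lambda\mu}[S^\mu].
\]
(The two contributions which arise when a rim hook moves within one component cancel.) This class involves only composition factors of $S^\lambda$. The same class has this property over $\FF$, since the adjustment matrix is non-negative \cite[Chapter 6]{Mathas}. Thus $J_\lambda$ kills every indecomposable projective character whose support does not contain $\lambda$.

Call a set $I\subseteq B$ \emph{closed} if each $v\in\LL$ vanishing on $I$ is a combination of indecomposable projective characters vanishing on $I$. This property depends only on the decomposition matrix. By unitriangularity, every upper set for dominance is closed.

\begin{lem}\label{L:J}
Let $w\ge2$, and let $h,i,j$ be distinct runners.
\begin{enumerate}
\item We have $J_\lambda(v)=0$ if $v$ is the character of a projective module and $v_\lambda=0$, or if $v\in\LL$ vanishes on a closed set containing $\lambda$.
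\item If $\lambda=[a+1,1^{w-1-a}]_h$, then
\[
J_\lambda(u_{ij})=(-1)^{w-1-a}\bigl(\ind{c_i+w-1>c_h+a}-\ind{c_j>c_h+a}\bigr).
\]
\item If $\lambda=[w]_h$, then $J_\lambda(u_{ih}-u_{ij})=\ind{c_j>c_h+w-1}-\ind{c_i>c_h+1}$.
\item If $c_j-c_i>w-1$ and no runner lies between $i$ and $j$, then one of $\pm u_{ij}$ is the character of a projective module.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the discussion above. In (2), the members of $S_{ij}$ adjacent to $\lambda$ are $[w]_i$ and $[1^w]_j$. They arise by moving a bead back from $c_h+a$ and moving another forward to $c_i+w-1$ or to $c_j$ respectively. In (3), the members of $S_{ih}$ adjacent to $\lambda$ are $[w]_i$ and $[w-1]_i[1]_h$. So $J_\lambda(u_{ih})=\ind{c_i>c_h}-\ind{c_i>c_h+1}$, and we subtract (2).

For (4), lower $j$ and all higher runners by a common amount so that $c_j-c_i=w-1+\frac1{2e}$, and then replace the fractional parts by multiples of $\frac1e$ as above. This preserves the type, so we may assume that $c_j-c_i=w-1+\frac1e$. The core with $c_i-1$ and $c_j+1$ in place of $c_i$ and $c_j$ has a projective Specht module. It has $w+1$ removable nodes corresponding to moves from runner $j$ to runner $i$, and removing one of them gives each member of $S_{ij}$ once. So its restriction to $B$ is projective, with a character of norm $w+1$ supported on $S_{ij}$. Now apply Lemma \ref{L:min}.
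\end{proof}

\subsection{Recovering the type}

\begin{prop}\label{P:type}
Let $w\ge2$, and let $g\colon B\to C$ preserve decomposition matrices and satisfy the conclusion of Proposition \ref{P:rigid}. Then $B$ and $C$ have the same type, or all runners are isolated in both. In either case they are Scopes equivalent.
\end{prop}

\begin{proof}
Write $c_i$, $k_{ij}$ for the data of $B$, and $c'_i$, $k'_{ij}$ for those of $C$. The hypothesis is preserved by interchanging $B$ and $C$ and by conjugating both. A subset of $\FA$ is closed for $B$ if and only if it is closed for $C$. Likewise $u_{ij}$ is, up to sign, a projective character for $B$ if and only if it is one for $C$.

\emph{Step 1: the extreme runners.}
Let $\top$ be the highest runner of $B$. The most dominant member of $B$ is $[w]_\top$, so $\{[w]_\top\}$ is closed. Lemma \ref{L:J}(1,2), applied in $C$, gives
\[
\ind{c'_i>c'_\top}=\ind{c'_j>c'_\top+w-1}\qquad\text{for all distinct }i,j\ne\top .
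\]
So in $C$ the runner $\top$ is either highest, or lowest and isolated.

Suppose the latter. Interchanging the blocks and conjugating both shows that $\top$ is isolated in $B$ too. Suppose inductively that the $m<e$ highest runners of $B$ are the $m$ lowest of $C$, in reverse order, and are isolated in both. Let $j$ be the last of these, and let $i$ be the next runner of $B$. By Lemma \ref{L:J}(4), one of $\pm u_{ij}$ is a projective character.

By Lemma \ref{L:J}(1,2) in $C$, no $c'_h+a$ with $h\ne i,j$ and $0\le a\le w-1$ lies between $c'_j$ and $c'_i+w-1$. As $c'_j<c'_i$, no such $c'_h$ lies in the interval $(c'_j-w+1,\,c'_i+w-1)$. So $i$ is the next runner of $C$ and is isolated there. By symmetry $i$ is isolated in $B$. Thus all runners are isolated in both blocks, which then have the same type after relabelling.

The same argument applies to the conjugate blocks. We may therefore assume that $B$ and $C$ have the same highest runner $\top$ and the same lowest runner $\bot$.

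\emph{Step 2: a formula for signs.}
For $1\le k\le w-1$, let $\nu_k=(k,1^{w-1-k})$ and $\lambda=[\nu_k]_i[1]_j$. First move the bead on runner $j$, and then build $\nu_k$. When a node of content $a$ is added on runner $i$, the earlier move changes the parity of the number of beads passed by $\ind{k_{ij}=a}+\ind{k_{ij}=a+1}$. Summing over the contents $k-w+1,\dotsc,k-1$ gives
\begin{equation}\label{E:sign}
\sgn(\lambda)=\sgn([\nu_k]_i)\,(-1)^{\#\{h\,\mid\,c_h>c_j\}+\ind{k_{ij}\in\{k,\,k-w+1\}}} .
\end{equation}
Here $\sgn([\nu_k]_i)$ is computed in the block of weight $w-1$ with the same core.

\emph{Step 3: the runners near the top.}
Let $N=\{h\ne\top\mid c_\top-c_h<1\}$, and define $N'$ similarly for $C$. We show that $N=N'$. The set $I=\{[w]_h\mid h\in N\cup\{\top\}\}$ consists of the members of $B$ with a bead beyond $c_\top+w-2$. It is thus an upper set, and so is closed. For $h\in N\setminus\{\bot\}$, the vector $u_{\top h}-u_{\top\bot}$ vanishes on $I$. Lemma \ref{L:J}(1,3) in $C$ then gives $c'_\top<c'_h+1$, so $h\in N'$. By symmetry, $N$ and $N'$ agree away from $\bot$.

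In either block $\sgn([w]_\top)=\sgn([w-1]_\top)=1$, so $\sgn_B=\sgn_C$ on $\FA$. By \eqref{E:sign},
\[
\sgn_B([w-1]_\top[1]_\bot)=(-1)^{e-1+\ind{\bot\in N}},
\]
and likewise for $C$. Hence $N=N'$.

\emph{Step 4: the order of the runners.}
Let $Y$ be the set of members of $B$ whose last bead is at $c_\top+w-2$. It consists of $\tau=[w-1,1]_\top$ and the $[w-1]_\top[1]_h$ for $h\ne\top$, so $Y\subseteq\FA$. Removing the common first row turns $Y$ into a block of weight one. There dominance is the order of the numbers $c_\top-1$ (for $\tau$) and $c_h$.

A member of $Y$ is $e$-regular if and only if its image is. Indeed, its last bead is not one of $e$ consecutive beads, because some runner is untouched. By the row removal theorem \cite{James, Donkin}, the decomposition numbers within $Y$ are those of the weight one block. Now $I$ and $I\cup Y$ are upper sets. So two distinct members of $Y$ are consecutive if and only if their Specht modules share a composition factor which occurs in no $S^\lambda$ with $\lambda\in I$.

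The same description holds in $C$, with the same $I$ and $Y$. So the two orders on $Y$ are equal or opposite. In both, the members above $\tau$ are those with $h\in N$. The orders therefore cannot be opposite. Hence $B$ and $C$ order their runners in the same way.

\emph{Step 5: the distances.}
For $1\le k\le w-1$, put
\[
a_{ij}(k)=\ind{k_{ij}\in\{k,k-w+1\}}+\ind{k'_{ij}\in\{k,k-w+1\}}\in\Z/2\Z .
\]
By Step 4 and \eqref{E:sign}, $a_{ij}(k)$ is independent of $j$. Also $a_{ji}(k)=a_{ij}(w-k)$, since $k_{ji}=1-k_{ij}$. As $e\ge3$, it follows that $a_{ij}(k)=a(k)$ is independent of both $i$ and $j$.

Suppose that $a\ne0$, and let $k$ be least with $a(k)=1$. Whenever $j$ is higher than $i$, the positive integers $k_{ij}$ and $k'_{ij}$ are then distinct, and the smaller of them is $k$. We may assume that $k_{\bot\top}=k$. For a third runner $h$ we get
\[
k=k_{\bot\top}\ge k_{\bot h}+k_{h\top}-1\ge2k-1 .
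\]
So $k=1$ and $k_{\bot\top}=1\ne k'_{\bot\top}$, which contradicts $N=N'$. Therefore $a=0$. Thus, whenever $j$ is higher than $i$, either $k_{ij}=k'_{ij}$ or both are at least $w$. The types agree.
\end{proof}

This brings us to the second main theorem.

\begin{thm}\label{T:one}
Let $\ell=1$ and $e\ge3$. Two blocks $B$ and $C$ have the same decomposition matrix, up to permuting rows and columns, if and only if $B$ is Scopes equivalent to $C$ or to $C^*$.
\end{thm}

\begin{proof}
Scopes equivalence and conjugation preserve decomposition matrices. Conversely, suppose that the matrices agree. By Lemma \ref{L:min}, the blocks have the same weight $w$. If $w\le1$, there is only one type up to relabelling. If $w\ge2$ and $(e,w)\ne(3,2)$, we apply Propositions \ref{P:rigid} and \ref{P:type}.

Let $(e,w)=(3,2)$, and label the runners so that $c_1<c_2<c_3$. There are five types, given by $(k_{12},k_{23},k_{13})$ with entries truncated at $2$. The decomposition matrix determines, up to isometry, the set of vectors of norm $3$ in $\LL$ with non-negative coordinates in the basis $\sgn(\lambda)s_\lambda$. Computing the nine signs in each case, we find that these vectors are, up to sign, as follows.
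\[
\begin{array}{c|c|c|c}
(1,1,1)&(1,1,2)&(1,2,2)\text{ or }(2,1,2)&(2,2,2)\\\hline
u_{13},u_{31}&u_{12},u_{23},u_{13}&u_{12},u_{23}&u_{12},u_{21},u_{23},u_{32}
\end{array}
\]
The two types in the third column are conjugate. The two vectors in that column are orthogonal, and the two in the first column are not. So the four columns are distinguished.
\end{proof}

A Morita equivalence over a complete local domain, between algebras that are generically split semisimple, preserves decomposition matrices. So for $\ell=1$ and $e\ge3$, the blocks $B_\OO$ and $C_\OO$ are Morita equivalent exactly when $B$ is Scopes equivalent to $C$ or $C^*$. For symmetric groups we obtain the following.

\begin{cor}\label{C:count}
Let $p$ be odd, and let $V$ be a complete discrete valuation ring of characteristic zero and residue characteristic $p$. Two blocks of symmetric groups are Morita equivalent over $V$ if and only if they are Scopes equivalent up to conjugation. For each $w\ge1$, the number of Morita classes of weight $w$ is exactly \eqref{E:bound}.
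\end{cor}

\begin{proof}
Scopes's equivalences and conjugation are defined over $V$, and necessity is Theorem \ref{T:one}. The number of Scopes classes up to conjugation is \eqref{E:bound}; see \cite{Richards, Sambale}.
\end{proof}

\section{Morita equivalence over the ground field}\label{S:field}

We keep $\ell=1$ and $e\ge3$. Let $B$ have weight $w\ge1$, and assume that $p=0$ or $p>w$. We give $B$ its Khovanov--Lauda--Rouquier grading \cite{BK}. We show that this grading, and the graded deformation of $B$, are essentially unique. Subscripts on Hochschild groups denote the internal degree.

\begin{lem}\label{L:HH}
The centre of $B$ lies in degrees $0,\dotsc,2w$ and is nonzero in degree $2w$. Moreover $\dim\Ho^1(B)_0\le1$, $\dim\Ho^2(B)_{-2}\le1$, and $\Ho^2(B)_j=0$ for $j<-2$.
\end{lem}

\begin{proof}
Let $Z$ be the zigzag algebra of the path with $e-1$ vertices, with arrows $a_i,a_i^*$ of degree one. It is graded Morita equivalent to a block of weight one. The Rickard complexes of \cite{CR} are graded, and they make $B$ graded derived equivalent to a RoCK block. By \cite[Theorems 1.1 and 3.4]{Evseev}, that block is graded Morita equivalent to $W=Z^{\otimes w}\rtimes\mathfrak S_w$. So we may work with $W$. This algebra lies in degrees $0,\dotsc,2w$ and has a symmetrising form of degree $-2w$, which gives the first assertion.

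Consider $Z$ first. Its centre has no negative part and is $\FF$ in degree zero. A derivation killing the vertex idempotents sends each arrow to a multiple of itself. Modulo inner derivations it is determined by the sums of the two multipliers on the edges, and the relations force these sums to be equal. So $\Ho^1(Z)$ is one-dimensional, in degree zero.

A class in $\Ho^2(Z)$ is determined by its values on the minimal relations. Suppose that its degree is at most $-2$. For $e\ge4$ the relations are quadratic, and the only possible values are $a_ia_i^*-a_{i-1}^*a_{i-1}\mapsto t_ie_i$ at the interior vertices. Evaluating $a_ia_i^*a_i$ in two ways gives $t_i=-t_{i+1}$. For $e=3$ the only possible values are $aa^*a\mapsto t_1a$ and $a^*aa^*\mapsto t_2a^*$, and evaluating $aa^*aa^*$ gives $t_1=t_2$. In both cases the degree is $-2$ and there is at most one parameter.

For a symmetric algebra whose form has degree $-2d$, the groups $\Ho^m_j$ and $(\Ho_m)_{2d-j}$ are dual. So $\Ho_0(Z)$, $\Ho_1(Z)$ and $\Ho_2(Z)$ lie in degrees at most $2$, $2$ and $4$ respectively, and each has dimension at most one in that degree.

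Since $w!$ is invertible, $\Ho_*(W)$ is a direct sum over the cycle types in $\mathfrak S_w$. The summand for a type with $m$ cycles is the space of coinvariants of $\Ho_*(Z)^{\otimes m}$ under the permutations of cycles of equal length (see \cite{EO}). This summand contributes to $\Ho_1$ in degrees at most $2m$, and to $\Ho_2$ in degrees at most $2m+2$. Therefore $\Ho_1(W)_{2w}$ and $\Ho_2(W)_{2w+2}$ come only from $m=w$ and have dimension at most one, and $\Ho_2(W)$ vanishes in higher degrees. Dualising gives the lemma.
\end{proof}

\begin{lem}\label{L:deform}
There is a graded flat deformation of $B$ over $\FF[t]$, with $\deg t=2$, which is split semisimple over $\FF(t)$ and has the decomposition matrix of $B$.
\end{lem}

\begin{proof}
In the cyclotomic KLR presentation, use the polynomials $Q_{i,i+1}(u,v)=u-v$, except that $Q_{e-1,0}(u,v)=u-v+t$. Assigning the residue $x\bmod e$ and the value $\lfloor x/e\rfloor t$ to a node of content $x$ is a content system over $\Z[t]$ in the sense of \cite{EM}. By the main theorem of \cite{EM}, the resulting algebra is graded cellular over $\Z[t]$. Its cell modules specialise to the Specht modules at $t=0$, and the dots act triangularly on them through these values. Change the base ring to $\FF[t]$.

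The symmetric polynomials in the dots of each residue are central. Their action on the cell module of $\lambda$ determines the multiset of contents of $\lambda$ if $p=0$, and this multiset modulo $pe$ if $p>0$. In the latter case $\lambda$ is a $pe$-core, because $w<p$. In both cases the multiset determines $\lambda$. So over $\FF(t)$ the cell modules lie in pairwise distinct blocks. A cellular algebra with this property is split semisimple, with the cell modules as its simple modules.
\end{proof}

Our last main theorem follows.

\begin{thm}\label{T:field}
Let $\ell=1$ and $e\ge3$, and let $B$ be a block of weight $w$. Suppose that $p=0$ or $p>w$. Then a block $C$ is Morita equivalent to $B$ over $\FF$ if and only if $B$ is Scopes equivalent to $C$ or to $C^*$.
\end{thm}

\begin{proof}
Only necessity needs proof, and we may assume that $\FF$ is algebraically closed. The Cartan matrices agree, so $C$ has weight $w$ by Lemma \ref{L:min}. We may assume that $w\ge1$.

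The common basic algebra $\Lambda$ inherits a grading from each of $B$ and $C$. These give cocharacters $\chi$ and $\chi'$ of the algebraic group $\mathrm{Out}(\Lambda)$. By \cite[Section 5]{Rouquier}, the two gradings are graded Morita equivalent if $\chi$ and $\chi'$ are conjugate. Let $T$ be a maximal torus containing the image of $\chi$. Its Lie algebra embeds in $\Ho^1(\Lambda)$ and is fixed by $\chi$. So $\dim T\le1$ by Lemma \ref{L:HH}. Conjugate $\chi'$ into $T$. Both cocharacters act on the centre with non-negative weights, the largest being $2w$, so they are equal. Hence $B$ and $C$ are graded Morita equivalent.

Graded projective modules lift to graded deformations. So Lemma \ref{L:deform} gives two graded deformations of one graded basic algebra, whose decomposition matrices are those of $B$ and $C$. Both are nontrivial, since they are generically semisimple and $B$ is not semisimple.

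If two graded deformations agree modulo $t^m$, the obstruction to matching them modulo $t^{m+1}$ lies in $\Ho^2(B)_{-2m}$. This vanishes for $m\ge2$ by Lemma \ref{L:HH}. So a graded deformation is determined by its class in $\Ho^2(B)_{-2}$. Our two classes are nonzero, and this space has dimension at most one. The two deformations are therefore isomorphic after rescaling $t$. Thus $B$ and $C$ have the same decomposition matrix, and Theorem \ref{T:one} applies.
\end{proof}

\begin{rem}\label{R:open}
The classification of all blocks up to Morita equivalence over $\FF$ remains open. For $\ell\ge2$ our proof uses the ring $\OO$ in an essential way, and over $\FF$ one must also allow for the symmetries of the cyclic quiver which preserve the multicharge. For $\ell=1$ and $0<p\le w$ we classify blocks over the lifted rings and by their decomposition matrices, but not over $\FF$. We make no claim for $(e,\ell)=(2,1)$, or for blocks of depth one with $\ell\ge2$. In depth zero, Example \ref{Eg:core} shows that further equivalences exist.
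\end{rem}

\end{document}
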